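\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Weitzenb\"ock curvature and the fundamental group]{Positive Weitzenb\"ock curvature with arbitrary fundamental group and the failure of Myers' theorem in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_p$ be the Weitzenb\"ock curvature operator on $p$-forms, $p\geq 3$. We prove that every finite complex is dominated, in homology with finite coefficients, by a closed manifold with $R_p>0$ and the same fundamental group. Hence $R_p>0$ puts no bound on the macroscopic dimension of the universal cover. We also prove a converse to Bochner's theorem for arbitrary fundamental groups: a finite complex whose $p$-th cohomology vanishes for all rational local systems is a homotopy retract of a closed manifold with $R_p>0$. In the opposite direction, the Feynman-Kac formula shows that vanishing for isometric Banach local systems is necessary, and that $R_p>0$ kills the bounded real classes of the fundamental group in all degrees $\geq p$.
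\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two classical theorems describe a closed manifold with positive Ricci curvature. Bochner's theorem says that its first real cohomology vanishes, and Myers' theorem says that its universal cover is bounded. The first extends at once to forms of any degree, by means of the decomposition
\[
\Delta_p=\nabla^*\nabla+R_p
\]
of the Hodge Laplacian. Here $R_p$ is the Weitzenb\"ock curvature operator and $R_1={\rm Ric}$. This paper asks whether the second theorem extends too, and more generally what $R_p>0$ says about a manifold with infinite fundamental group.

There is a natural guess. Following Gromov \cite{G}, a metric space has \emph{macroscopic dimension} at most $k$ if it maps continuously to a $k$-dimensional polyhedron with fibers of uniformly bounded diameter. One would expect that $R_p>0$ on a closed manifold bounds the macroscopic dimension of the universal cover by $p-1$. For $p=1$ this is Myers' theorem. The manifolds with $R_p>0$ produced by surgery \cite{Ho} are boundaries of thickened $(p-1)$-complexes, so they obey the bound. Compact manifolds with nonnegative sectional curvature and $p$-convex boundary are homotopy equivalent to $(p-1)$-complexes \cite{Sh,Wu}. Positive isotropic curvature, which in even dimensions implies $R_2>0$ \cite{MW}, forces a virtually free fundamental group; see \cite{BT} and the references there. The analogous conjecture for scalar curvature is the subject of the recent preprint \cite{O}. Finally, Elworthy, Li and Rosenberg \cite{ELR} obtained Myers-type restrictions on universal covers from the Feynman-Kac formula for forms, and de Lima \cite{dL} extended that formula to manifolds with boundary ($\partial$-manifolds).

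Our first result shows that the guess fails for every $p\geq 3$, and that no bound can replace it. All complexes and manifolds below are connected.

\begin{theorem}\label{torsion}
Let $p\geq 3$ and $\ell\geq 2$, and let $X$ be a finite complex. There are a closed Riemannian manifold $M$ with $R_p>0$ and a map $M\to X$ which is an isomorphism on $\pi_1$ and is surjective on $H_*(\,\cdot\,;\mathbb Z/\ell)$.
\end{theorem}

\begin{corollary}\label{macro}
For any $p\geq 3$ and $d\geq 1$ there is a closed manifold with $R_p>0$ whose universal cover has macroscopic dimension $d$.
\end{corollary}

The same construction gives a converse to Bochner's theorem with no restriction on the fundamental group.

\begin{theorem}\label{converse}
Let $p\geq 3$ and let $X$ be a finite complex with fundamental group $\pi$. Assume that $H^p(X;V)=0$ for every $\mathbb Q\pi$-module $V$. Then there are a closed Riemannian manifold $M$ with $R_p>0$ and a map $M\to X$ which is an isomorphism on $\pi_1$ and has a homotopy section.
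\end{theorem}

Thus $X$ may have arbitrary torsion in degree $p$ and arbitrary cells above that degree. The hypothesis is close to being necessary. To explain this we recall the stochastic condition of \cite{ELR,dL}. On a compact $\partial$-manifold, with possibly empty boundary, let $r_{(p)}$ be the least eigenvalue of $R_p$. Let $\rho_{(p)}$ be the sum of the $p$ smallest principal curvatures of the boundary. The pair $(r_{(p)},\rho_{(p)})$ is \emph{strongly stochastically positive} (s.s.p.) if there are $C,c>0$ with
\begin{equation}\label{ssp}
\sup_{x^0}\mathbb E_{x^0}\exp\left(-\frac12\int_0^tr_{(p)}(x^s)ds-\int_0^t\rho_{(p)}(x^s)dl^s\right)\leq Ce^{-ct},\qquad t\geq 0.
\end{equation}
Here $x^s$ is reflecting Brownian motion and $l^s$ is its boundary local time. This holds if $R_p>0$ and $\rho_{(p)}\geq0$.

\begin{theorem}\label{obstr}
Let $M$ be a compact $\partial$-manifold with fundamental group $\pi$ and $(r_{(p)},\rho_{(p)})$ s.s.p., where $1\leq p<\dim M$. Then $H^p(M;V)=0$ for every Banach space $V$ on which $\pi$ acts by linear isometries. Moreover, for all $k\geq p$, every class in $H^k(\pi;\mathbb R)$ represented by a bounded cocycle pulls back to zero on $M$.
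\end{theorem}

\begin{corollary}\label{sharp}
Let $p\geq 3$.
\begin{enumerate}
\item A finite complex $X$ with finite fundamental group is a homotopy retract of a closed manifold with $R_p>0$ if and only if $H^p(\widetilde X;\mathbb Q)=0$.
\item Let $X$ be a closed oriented negatively curved manifold of dimension $d\geq p$. For each $\ell\geq2$, the mod $\ell$ fundamental class of $X$ is carried by a closed manifold with $R_p>0$. The rational fundamental class is not.
\end{enumerate}
\end{corollary}

In particular, an exclusion principle between negative curvature and $R_p>0$, of the kind sought in \cite{ELR,dL}, holds rationally but fails with finite coefficients.

\begin{remark}{\rm
Theorem \ref{torsion} is false for $p=1$ by Myers' theorem. It is also false for $p=2$: if $\pi_1(M)=\mathbb Z^2$ then $H^2(M;\mathbb R)\neq0$.}
\end{remark}

\begin{remark}{\rm
In Theorems \ref{torsion} and \ref{converse} we may take $M$ to be a compact $\partial$-manifold with $R_p>0$ and totally geodesic boundary instead; see Theorem \ref{metric}. A small conformal change then makes the boundary strictly convex.}
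\end{remark}

\begin{remark}{\rm
Theorem \ref{converse} applies to a finite aspherical complex whose group has rational cohomological dimension less than $p$. There are such groups with rational dimension $2$ and integral dimension $3$ \cite{BM,Dr}.}
\end{remark}

\begin{remark}{\rm
We do not obtain a complete characterization. For infinite $\pi$ there is a gap between Theorems \ref{converse} and \ref{obstr}. For example, let $X=(S^1\vee S^p)\cup e^{p+1}$, with attaching map $t-2\in\mathbb Z[t^{\pm1}]$. Its $p$-th cohomology vanishes for isometric coefficients but not for all rational ones, and we do not know whether it is a retract of a manifold with $R_p>0$. Nor do we know whether boundedness of the class is needed in Theorem \ref{obstr}. Finally, the dimension of our manifolds is much larger than that of $X$.}
\end{remark}

The main idea is to attach handles $D^a\times L$, where $a<p$ and $L$ is a round sphere or lens space. The curvature of $L$ pays for the directions along $L$, while the torsion of $L$ is enough to make the remaining obstruction rational. The topological step is a small object argument of the kind used in homotopy localization \cite{Fa}. The geometric step uses two known devices. One is to simulate a weight by a small warped sphere \cite{Lo}, and the other is to close up by a doubly warped product \cite{SY}. For surgery results in the weighted setting when $p=1$, see \cite{RT}.

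Section \ref{fk} proves Theorem \ref{obstr}. Section \ref{handles} contains the topological step and Section \ref{proofs} proves the other results above. The construction of the metrics is postponed to Section \ref{geom}.

\section{From stochastic positivity to bounded cohomology}\label{fk}

Let $M$ be as in Theorem \ref{obstr}. Let $P_t=e^{-t\Delta_p/2}$ be the heat semigroup on $p$-forms of the universal cover $\widetilde M$, with absolute boundary conditions, and let $k_t(x,y)$ be its kernel. The Feynman-Kac formula \cite[Theorem 5.2]{dL} gives, for $\phi$ compactly supported in the interior,
\[
|P_t\phi(x^0)|\leq\mathbb E_{x^0}\left(|\phi(x^t)|\exp\left(-\frac12\int_0^tr_{(p)}(x^s)ds-\int_0^t\rho_{(p)}(x^s)dl^s\right)\right).
\]
This is the only result of \cite{dL} that we use. Brownian motion on $\widetilde M$ projects to Brownian motion on $M$. Hence (\ref{ssp}) gives $\sup|P_t\phi|\leq Ce^{-ct}\sup|\phi|$, and therefore
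\begin{equation}\label{kernel}
\sup_x\int_{\widetilde M}|k_t(x,y)|\,dy\leq C'e^{-ct}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{obstr}]
Represent a class in $H^p(M;V)$ by a smooth, closed, equivariant $V$-valued form $\omega$ on $\widetilde M$. Since $M$ is compact and the action is isometric, $\omega$ is bounded together with its derivatives. Set
\[
\omega_t(x)=\int_{\widetilde M} k_t(x,y)\omega(y)\,dy .
\]
This is an equivariant solution of the heat equation, and $\sup|\omega_t|=O(e^{-ct})$ by (\ref{kernel}).

The absolute heat semigroup commutes with $d$ on compactly supported forms. Decompose $\omega$ by a uniformly locally finite partition of unity, and sum using the Gaussian bounds for heat kernels in bounded geometry. We get $d\omega_t=0$, so that $\partial_t\omega_t=-\frac12dd^*\omega_t$.

Now apply interior parabolic estimates to $\lambda\circ\omega_t$, uniformly for $\lambda$ in the unit ball of $V^*$. On compact subsets of the interior, every derivative of $\omega_t$ is bounded up to $t=0$ and decays exponentially as $t\to\infty$. Thus
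\[
\eta=\frac12\int_0^\infty d^*\omega_t\,dt
\]
is a smooth equivariant form on the interior, and $d\eta=\omega$. The interior is homotopy equivalent to $M$, so $H^p(M;V)=0$.

For the second assertion we shift dimensions in bounded cohomology $H_b^*$; see \cite{Mo} for the facts used. For an isometric Banach module $V$ put $V'=\ell^\infty(\pi,V)/V$, which is again such a module. The bounded cohomology of $\ell^\infty(\pi,V)$ vanishes in positive degrees. So the connecting map $H_b^{k-1}(\pi;V')\to H_b^k(\pi;V)$ is onto for $k\geq1$. Hence any $\alpha\in H_b^k(\pi;\mathbb R)$ with $k\geq p$ is the image, under $k-p$ connecting maps, of a class $\beta\in H^p_b(\pi;V)$ for some isometric Banach module $V$. Connecting maps commute with passage to ordinary cohomology and with pullback to $M$. Since $\beta$ pulls back to zero, so does $\alpha$.
\end{proof}

\section{A rational approximation by handles}\label{handles}

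From now on $p\geq3$ is fixed.

\begin{definition}
An \emph{admissible handle} is a product $D^a\times L$, where $1\leq a\leq p-1$ and $L$ is either a point, or a sphere or lens space of dimension at least $p$. It is attached to a space along a map defined on $S^{a-1}\times L$. An \emph{admissible space} is obtained from a point by attaching finitely many admissible handles, one after another.
\end{definition}

\begin{proposition}\label{approx}
For every finite complex $X$ there are a space $Y$ and a map $v:Y\to X$ with the following properties.
\begin{enumerate}
\item Every compact subset of $Y$ lies in an admissible subspace.
\item The homotopy fiber of $v$ is an Eilenberg-MacLane space $K(P,p-1)$, where $P$ is a rational vector space.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y_0$ be a point, mapped to the base point of $X$. Given $v_i:Y_i\to X$, consider all admissible handles together with all pairs of maps
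\[
\alpha:S^{a-1}\times L\to Y_i,\qquad \beta:D^a\times L\to X,\qquad \beta|_{S^{a-1}\times L}=v_i\circ\alpha .
\]
For each pair attach a handle along $\alpha$, and extend $v_i$ over it by $\beta$. This defines $v_{i+1}:Y_{i+1}\to X$. Let $Y$ be the union of the $Y_i$. A compact set meets the interiors of only finitely many handles, and each attaching map has compact image. So (1) follows by induction on $i$.

Let $\Phi$ be the homotopy fiber of $v$. A map $S^{a-1}\times L\to\Phi$ consists of a map $\alpha$ into some $Y_i$ and a homotopy from $v\circ\alpha$ to the constant map. Reading this homotopy radially in $D^a$ defines an extension $\beta$. The handle attached for $(\alpha,\beta)$, together with the radial contraction of $\beta$, extends the given map to $D^a\times L\to\Phi$. In other words,
\begin{equation}\label{conn}
{\rm Map}(L,\Phi)\ \text{is $(p-2)$-connected for each admissible $L$.}
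\end{equation}

Taking $L$ to be a point shows that $\Phi$ is $(p-2)$-connected, and in particular simply connected. Taking $L=S^j$ shows that $\pi_j(\Phi)=0$ for $j\geq p$. Thus $\Phi=K(P,p-1)$ for an abelian group $P$, and
\[
\pi_i\,{\rm Map}(L,\Phi)=H^{p-1-i}(L;P).
\]
Let $L$ be a lens space with fundamental group $\mathbb Z/\ell$, and use (\ref{conn}) with $i=p-2$ and $i=p-3$. This gives
\[
0=H^1(L;P)=\{x\in P:\ell x=0\},\qquad 0=H^2(L;P)=P/\ell P .
\]
Since $\ell$ is arbitrary, $P$ is uniquely divisible.
\end{proof}

\section{The proofs of Theorems \ref{torsion} and \ref{converse}}\label{proofs}

We use the following result, which is proved in Section \ref{geom}.

\begin{theorem}\label{metric}
Let $K$ be an admissible space. There are a closed Riemannian manifold $M$ with $R_p>0$ and a map $M\to K$ which is an isomorphism on $\pi_1$ and has a homotopy section. Moreover, $M$ is the double of a $\partial$-manifold which has totally geodesic boundary and is homotopy equivalent to $K$.
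\end{theorem}

\begin{proof}[Proof of Theorems \ref{torsion} and \ref{converse}]
Take $v:Y\to X$ from Proposition \ref{approx}. Its homotopy fiber is simply connected, so $v$ is an isomorphism on $\pi_1$.

The reduced integral homology of $K(P,p-1)$ is a rational vector space, so this fiber is $\mathbb Z/\ell$-acyclic. By the Serre spectral sequence, $v$ is an isomorphism on $H_*(\,\cdot\,;\mathbb Z/\ell)$. Since $X$ is finite, there is an admissible $K\subset Y$ such that $K\to X$ is surjective on $\pi_1$ and on $H_*(\,\cdot\,;\mathbb Z/\ell)$.

Now assume the hypothesis of Theorem \ref{converse}. The only obstruction to a homotopy section of $v$ lies in $H^p(X;P)$, where $P$ is regarded as a $\mathbb Q\pi$-module. This group is zero, so a section exists. Its image is compact, so it lies in an admissible $K\subset Y$.

In both cases $\pi_1(K)\to\pi_1(X)$ is a surjection of finitely presented groups. Its kernel is therefore normally generated by finitely many loops. Attach $2$-cells along these loops, which is allowed because $p\geq3$, and extend the map to $X$ over them. Then apply Theorem \ref{metric} to the resulting admissible space and compose the two maps.
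\end{proof}

\begin{proof}[Proof of Corollary \ref{macro}]
Apply Theorem \ref{torsion} to the torus $X=T^d$ with $\ell=2$. The lifted map $u:\widetilde M\to\mathbb R^d$ is a proper quasi-isometry, so the macroscopic dimension is at most $d$. A mod $2$ cycle in $M$ which maps to $[T^d]$ lifts to a locally finite cycle $z$ in $\widetilde M$. The class $u_*z$ is the fundamental class of $\mathbb R^d$.

Suppose that $\varphi$ maps $\widetilde M$ to a polyhedron of dimension less than $d$, with fibers of diameter at most $D$. For large $\rho$ put
\[
A=\{|u|\leq\rho\},\qquad A'=\{\rho-1\leq|u|\leq\rho\}.
\]
Since $A$ is compact, we may subdivide the polyhedron so that each open star has preimage in $A$ of diameter at most $D+1$. Whenever this preimage is nonempty, send the corresponding vertex to the image under $u$ of one of its points. Extending linearly gives a piecewise linear map $\psi$ with $|\psi\circ\varphi-u|\leq D'$ on $A$, where $D'$ does not depend on $\rho$.

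Take $\rho>D'+2$ and choose $w$ in the unit ball outside the image of $\psi$. Then $u$ and $\psi\circ\varphi$ are linearly homotopic as maps $(A,A')\to(\mathbb R^d,\mathbb R^d\setminus\{w\})$. The first sends the class of $z$ in $H_d(A,A';\mathbb Z/2)$ to the generator, and the second sends it to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Let $\pi=\pi_1(X)$ be finite. Then $\mathbb Q\pi$ is semisimple, so $H^p(X;V)={\rm Hom}_\pi(H_p(\widetilde X;\mathbb Q),V)$. Hence Theorem \ref{converse} gives sufficiency in (1). Conversely, if $X$ is a retract of $M$ then $H^p(X;\mathbb R\pi)\cong H^p(\widetilde X;\mathbb R)$ injects into $H^p(M;\mathbb R\pi)$. The latter vanishes by Theorem \ref{obstr}.

In (2) the first assertion follows from Theorem \ref{torsion}. The second follows from Theorem \ref{obstr}, because the top real cohomology class of $X$ is bounded \cite{Mi}.
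\end{proof}

\section{Metrics with positive Weitzenb\"ock curvature}\label{geom}

We now prove Theorem \ref{metric}. In Subsection \ref{thick} we replace $K$ by a $\partial$-manifold $\Omega$ with a Morse-Bott function. In Subsection \ref{weight} we find a metric on $\Omega$ for which a weighted form of $R_p$ is positive. In Subsection \ref{close} we remove both the weight and the boundary.

For a symmetric $2$-tensor $h$, let $h^{[i]}$ be the induced derivation on $i$-forms. Its eigenvalues are the sums of $i$ eigenvalues of $h$. The operator $R_p$ is linear in the curvature tensor. If the curvature operator is diagonal in a basis $e_\alpha\wedge e_\beta$, with sectional curvatures $K_{\alpha\beta}$, then
\begin{equation}\label{diag}
R_pe_I=\Big(\sum_{\alpha\in I,\ \beta\notin I}K_{\alpha\beta}\Big)e_I .
\end{equation}
Consider a warped product $g_B+f^2g_Z$, where $Z$ has dimension $d$ and constant curvature $1$. It follows from (\ref{diag}) that $R_p$ preserves the forms of degree $i$ along $B$ and degree $j=p-i$ along $Z$. On these forms it equals
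\begin{equation}\label{warp}
R_i^B+j(d-j)\frac{1-|df|^2}{f^2}-(d-2j)\frac{(\Hess f)^{[i]}}{f}-j\,\frac{{\rm tr}\Hess f}{f}.
\end{equation}

\subsection{Thickening the handles}\label{thick}

\begin{proposition}\label{morse}
For $N$ large, an admissible space $K$ is homotopy equivalent to a compact $N$-dimensional $\partial$-manifold $\Omega$ carrying a smooth function $F$ as follows. The boundary is the maximum set of $F$, and it is a regular level. Each component $L$ of the critical set has a neighborhood identified with a neighborhood of the zero section of $\mathbb R^a\oplus E\to L$, where $E$ is a flat Euclidean bundle. On this neighborhood
\begin{equation}\label{model}
F={\rm const}-|x|^2+p|y|^2,\qquad x\in\mathbb R^a,\ y\in E .
\end{equation}
Either $L$ is a point and $a=0$, or $D^a\times L$ is an admissible handle.
\end{proposition}

\begin{proof}
We first claim that each $L$ has a flat Euclidean bundle $E$ with $TL\oplus E$ stably trivial. This is clear for points and spheres. For a lens space, $\xi=TL\oplus\mathbb R$ is the flat bundle of the defining complex representation. The reduced complex $K$-group of $L$ is finite, so a sum of $\kappa$ copies of $\xi$ is stably trivial for some $\kappa\geq1$. Take $E$ to be the sum of $\kappa-1$ copies of $\xi$. Adding a trivial bundle, we may assume that $E$ has rank $N-a-\dim L$.

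Start with $D^N$. Suppose that the previous handles have been replaced by a stably parallelized $\partial$-manifold $\Omega'$. Since $N$ is large compared with the dimensions of the handles, the pair $(\Omega',\partial\Omega')$ is highly connected. So the next attaching map is homotopic to an embedding of $S^{a-1}\times L$ in $\partial\Omega'$.

The stable trivializations of $T\Omega'$ and of the tangent bundle of $D^a\times D(E)$ determine a stable isomorphism between the normal bundle of this embedding and the pullback of $E$. We are in the stable range, so it is represented by an actual isomorphism. Use that isomorphism to attach $D^a\times D(E)$ along $S^{a-1}\times D(E)$. The result is stably parallelizable and has the required homotopy type.

Each such attachment is realized by a Morse-Bott function with one critical manifold $L$ and the normal form (\ref{model}); see \cite{Wa}.
\end{proof}

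\subsection{A weighted inequality}\label{weight}

Given a metric $g$ and a function $F$ on $\Omega$, put $\hat g=e^{2F}g$. Hats refer to $\hat g$, and everything else refers to $g$. The formulas for a conformal change give
\begin{equation}\label{conf1}
e^{2F}\widehat R_p\geq R_p-C_0\big(|\Hess F|+|dF|^2\big),\qquad C_0=C_0(N),
\end{equation}
and $\widehat{\Hess}F=\Hess F-2\,dF\otimes dF+|dF|^2g$. Consequently
\begin{equation}\label{conf2}
e^{2F}(\widehat{\Hess}F)^{[p]}\geq(\Hess F)^{[p]}+(p-2)|dF|^2\geq(\Hess F)^{[p]}+|dF|^2 .
\end{equation}
The last inequality uses $p\geq3$. We set
\[
S_t=e^{2F}\Big(\widehat R_p+t\,(\widehat{\Hess}F)^{[p]}\Big).
\]

\begin{proposition}\label{weighted}
After multiplying $F$ by a positive constant, there are a metric $g$ on $\Omega$ and a number $T>0$ such that $S_t>0$ for all $t\in[T,2T]$. Near the boundary, $g$ is a product, $F$ is an affine function of the normal coordinate, and $S_t>0$ for all $t\geq T$.
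\end{proposition}

\begin{proof}
We first work on the entire total space of $\mathbb R^a\oplus E\to L$, with $F$ given by (\ref{model}). Write $z=(x,y)$ and $r=|z|$, so that $|dF|^2\geq4r^2$. Since $E$ is flat, this space is locally the product of $L$ and a Euclidean space.

Fix a smooth function $\psi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For parameters $B\geq1$, $r_1\geq1$ and $\delta>0$ define
\[
\log\sigma=-B\,\psi(r/r_1)\frac{|x|^2}{1+|x|^2}+\big(1-\psi(r/r_1)\big)\log(r/r_1),
\]
\[
g=|dz|^2+\delta^2\sigma^2g_L ,
\]
where $g_L$ has curvature $1$. If $L$ is a point the last term is absent. Note that $\sigma\leq1$ for $r\leq r_1$ and $\sigma=r/r_1$ for $r\geq2r_1$.

Put $\mu=\langle\nabla F,\nabla\log\sigma\rangle$. The function $\mu$ and the first two derivatives of $\log\sigma$ are bounded in terms of $N$ and $B$, uniformly in $r_1$. Moreover,
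\begin{equation}\label{mu}
\mu=\frac{4B|x|^2}{(1+|x|^2)^2}\geq0\qquad\text{for } r\leq r_1 .
\end{equation}
The eigenvalues of $\Hess F$ are $-2$ along $x$, $2p$ along $y$, and $\mu$ along $L$.

Both $g$ and $\hat g$ are locally warped products with fiber $L$. So all our operators preserve the degree $j$ of a form along $L$. Let $d=\dim L$. Since $d=0$ or $d\geq p$, there are three cases:
\[
j=0,\qquad 0<j<d,\qquad j=d=p .
\]
We now choose the parameters in the order $B$, $T$, $r_1$, $\delta$.

\emph{Choice of $B$.} In the case $j=d=p$, formula (\ref{warp}) gives $R_p=-p\,{\rm tr}\Hess\sigma/\sigma$. This does not depend on $\delta$. At $z=0$ it equals $2paB\geq2pB$, while $dF=0$ and $|\Hess F|$ is bounded independently of $B$. By (\ref{conf1}) we can fix $B=B(N)$ so that $e^{2F}\widehat R_p\geq1$ on these forms in a neighborhood of $z=0$. The neighborhood is independent of $r_1$ and $\delta$.

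\emph{Choice of $T$.} By (\ref{warp}) and (\ref{conf1}) there is a constant $C_1=C_1(N)\geq\max\{C_0,1\}$ such that, everywhere,
\begin{equation}\label{low1}
e^{2F}\widehat R_p\geq\frac{j(d-j)}{\delta^2\sigma^2}-C_1\big(1+|dF|^2\big).
\end{equation}
By the choice of $B$ and the inequality $|dF|^2\geq 4r^2$, we may enlarge $C_1$ so that also
\begin{equation}\label{low2}
e^{2F}\widehat R_p>-C_1|dF|^2\qquad\text{if } j=d=p .
\end{equation}
Set $T=4C_1$.

\emph{Choice of $r_1$.} The tensor $\Hess F$ is bounded independently of $r_1$ and $\delta$. So we can fix $r_1$ such that $(\Hess F)^{[p]}\geq-|dF|^2/4$ for $r\geq r_1$. In that region $|dF|^2\geq1$, and (\ref{conf2}) and (\ref{low1}) give
\[
S_t\geq\big(\tfrac34t-2C_1\big)|dF|^2>0\qquad\text{for } t\geq T .
\]

\emph{Choice of $\delta$.} Let $r\leq r_1$ and $t\in[T,2T]$. We treat the three cases in turn.
\begin{itemize}
\item If $j=0$ then $(\Hess F)^{[p]}\geq-2(p-1)+2p=2$, because $a\leq p-1$. Hence $S_t\geq(2t-C_1)+(t-C_1)|dF|^2>0$.
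\item If $j=d=p$ then $(\Hess F)^{[p]}=p\mu\geq0$ by (\ref{mu}). Hence (\ref{conf2}) and (\ref{low2}) give $S_t>(t-C_1)|dF|^2\geq0$.
\item If $0<j<d$ then the first term in (\ref{low1}) is at least $\delta^{-2}$. The other terms in $S_t$ are bounded below independently of $\delta$. So $S_t>0$ once $\delta$ is small.
\end{itemize}
Fix such a $\delta$. Then $S_t>0$ on the whole model for $t\in[T,2T]$.

It remains to insert these models into $\Omega$. Choose a metric $g_0$ on the complement of the critical set with two properties. First, it equals
\[
|dz|^2+\delta^2(r/r_1)^2g_L
\]
for $0<r\leq r_*$ in each chart (\ref{model}), for some small $r_*$. Second, it is a product near the boundary, with $F$ as normal coordinate.

Replace $(g_0,F)$ by $(\Lambda^2g_0,\Lambda^2F)$ with $\Lambda$ large, and rescale the coordinates $z$ by $\Lambda$. The metric and the function keep the same form in each chart, now for $r\leq\Lambda r_*$. If $\Lambda r_*>4r_1$ we may replace $r/r_1$ by $\sigma$ in each chart. This produces a smooth metric $g$ on $\Omega$, and the desired inequality holds in the charts.

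Outside the sets $\{r<\Lambda r_*/2\}$ we have
\[
|R_p|\leq C_2\Lambda^{-2},\qquad|\Hess F|\leq C_2,\qquad|dF|^2\geq\Lambda^2/C_2,
\]
with $C_2$ independent of $\Lambda$. By (\ref{conf1}) and (\ref{conf2}), on this region
\[
S_t\geq-C_3(1+t)+(t-C_0)\Lambda^2/C_2\qquad\text{for } t\geq T,
\]
where $C_3$ is also independent of $\Lambda$. As $T\geq 4\max\{C_0,1\}$, the right side is positive for all $t\geq T$ when $\Lambda$ is large.
\end{proof}

\subsection{Closing up}\label{close}

\begin{proof}[Proof of Theorem \ref{metric}]
Take $\Omega$, $F$, $g$ and $T$ from Propositions \ref{morse} and \ref{weighted}, with $N>p+1$. Adding a constant to $F$ does not change $S_t$, so we assume that $\min F=0$. Put $\Sigma=\partial\Omega$. Extend the product collar to infinity, with $F$ still affine. On the collar $S_t>0$ for all $t\geq T$, and
\[
\hat g=d\rho^2+\rho^2h ,
\]
where $\rho$ is a constant multiple of $e^F$ and $h$ is a fixed metric on $\Sigma$.

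Choose an integer $m>p$ with $m\geq2T\max_\Omega F$. Let $k$ be a smooth, decreasing, concave function of $F$ such that:
\begin{itemize}
\item $k=1-TF/m$ on $\Omega$;
\item $k$ reaches zero at a level $\rho=\rho_2$ of the collar, and $k=c(\rho_2-\rho)$ near that level, for some $c>0$.
\end{itemize}
Such a function exists because $-\rho$ is concave in $F$. The quantity $t=-mk'(F)/k(F)$ lies in $[T,2T]$ on $\Omega$, and it is at least $T$ on the collar.

On $\{k>0\}\times S^m$ consider the metric $\hat g+\epsilon^2k^2g_{S^m}$, and let $j$ be the degree of a form along $S^m$. If $j=0$, then (\ref{warp}) and the concavity of $k$ give
\[
R_p=\widehat R_p+t\,(\widehat{\Hess}F)^{[p]}-m\frac{k''}{k}(dF\otimes dF)^{[p]}\geq e^{-2F}S_t>0 .
\]
If $1\leq j\leq p$, then (\ref{warp}) gives
\[
R_p\geq\frac{1-C\epsilon^2}{\epsilon^2k^2}-\frac Ck ,
\]
with $C$ independent of $\epsilon$. This is positive for small $\epsilon$. Thus $R_p>0$, and it only remains to smooth the metric near $\rho=\rho_2$.

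For this we use metrics $d\rho^2+b(\rho)^2h+f(\rho)^2g_{S^m}$ with $b$ and $f$ concave, $0\leq b'\leq1$, $-1\leq f'\leq0$ and $\rho_2/2\leq b\leq\rho_2$. The part of the curvature tensor tangent to $\Sigma$ contributes at least $-C_4$ to $R_p$, where $C_4$ depends only on $h$ and $\rho_2$. The rest is diagonal, with the nonnegative sectional curvatures
\[
K_{\rho\Sigma}=-\frac{b''}{b},\qquad K_{\rho S}=-\frac{f''}{f},\qquad K_{\Sigma S}=-\frac{b'f'}{bf},\qquad K_{SS}=\frac{1-f'^2}{f^2}.
\]
By (\ref{diag}), $R_p\geq K_{SS}-C_4$ on forms with $j\geq1$. A basic form with $j=0$ has either $p-1$ or $p$ factors along $\Sigma$, and $\dim\Sigma>p$. So on such forms $R_p\geq K_{\rho\Sigma}+K_{\Sigma S}-C_4$. It therefore suffices to arrange
\begin{equation}\label{tip}
K_{SS}>C_4,\qquad K_{\rho\Sigma}+K_{\Sigma S}>C_4 .
\end{equation}

Fix an interval $J=[\rho_2-\eta,\rho_2)\subset[\rho_2/2,\rho_2)$ on which $k=c(\rho_2-\rho)$, with $1/\eta>2\rho_2C_4$. Take $\epsilon$ so small that $\epsilon c<1/4$ and $3/(4\epsilon^2k^2)>C_4$ on $J$.

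\emph{The function $f$.} It follows the line $\epsilon k$ at first. It then follows an arc $\tau\sin((\rho_1-\rho)/\tau)$ tangent to this line, which reaches zero at some $\rho_1\in J$. Here $\tau$ is small, and we smooth concavely at the point of tangency. Where $|f'|\leq1/2$ we have $K_{SS}\geq3/(4f^2)>C_4$. Elsewhere $K_{SS}=\tau^{-2}>C_4$. Also $-f'/f\geq1/\eta$ throughout.

\emph{The function $b$.} It equals $\rho$ except on a very short interval ending at $\rho_1$. There it bends concavely into a parabola with vertex at $\rho_1$, in such a way that $-b''/b>C_4$ wherever $b'\leq1/2$. Wherever $b'\geq1/2$ we have $K_{\Sigma S}\geq1/(2\rho_2\eta)>C_4$.

So (\ref{tip}) holds. Since $f$ is odd and $b$ is even about $\rho_1$, with $f'(\rho_1)=-1$, we obtain a smooth metric with $R_p>0$ on the closed manifold
\[
M=(\Omega\times S^m)\cup(\Sigma\times D^{m+1})=\partial(\Omega\times D^{m+1}).
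\]
The projection $M\to\Omega\simeq K$ has the section $\Omega\times\{{\rm pt}\}$. It is an isomorphism on $\pi_1$ by van Kampen's theorem, because $m\geq2$. Finally, a reflection of $S^m$ induces an isometry of $M$. Its fixed set is totally geodesic and divides $M$ into two halves, each homotopy equivalent to $\Omega$.
\end{proof}

\end{document}
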